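\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\noop}[1]{\Vert #1\Vert_{\rm op}}

\begin{document}
\title{The $C^*$-algebras of the Heisenberg and thread-like Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ludwig and Turowska identified $C^*(H_n)$, $n\ge1$, and $C^*(G_N)$, $N\ge3$, with
explicit algebras of operator fields. We give one short and elementary proof of both
theorems.
\end{abstract}

\section{Introduction and notation}

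Let $G$ be a Heisenberg group $H_n$ or a thread-like group $G_N$. The Fourier transform
embeds $C^*(G)$ into the bounded operator fields over the non-Hausdorff space
$\widehat G$, and Ludwig and Turowska \cite{LT} determined its image. For $H_n$ the image
consists of the norm continuous fields of compact operators $A(\la)$, $\la\ne0$, which
vanish at infinity and satisfy
$$\lim_{\la\to0}\noop{A(\la)-\nu_\la(A(0))}=0,$$
where $A(0)\in C_0(\R^{2n})$ and $\nu_\la$ is an explicit integral of rank one operators.
For $G_N$ it is the space $D_N^*$ of fields which, together with their adjoints, satisfy a
generic, a character and an infinity condition along all sequences with perfect data. These
statements are Theorems \ref{heis} and \ref{main} below.

The proof in \cite{LT} has three parts, and we replace each of them. First, the limit
conditions are obtained there from a long series of $L^2$-estimates, made separately for the
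two families of groups. We use only pointwise convergence of kernels, so that a single
application of dominated convergence serves for both (Proposition~\ref{limits}). Secondly,
the existence of perfect data rests on the theory of limit sets and multiplicities
developed in \cite{L,AKLSS,ALS}. We obtain it by counting roots: each piece of the data uses
at least one root of a polynomial, and a maximal family of pieces with no root in common is
perfect (Proposition~\ref{exist}). Thirdly, surjectivity is deduced in \cite{LT} from the
noncommutative Stone--Weierstrass theorem, after showing that $D_N^*$ is a $C^*$-algebra and
computing its dual. We write down preimages and subtract them (Lemma~\ref{layer}). That
$D_N^*$ is an algebra is then a consequence, and the conditions on the adjoint field turn out
to be superfluous.

The closest later work is that of Ludwig and Regeiba \cite{LR}, who made the
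Stone--Weierstrass argument into a general theorem. It takes the limit conditions as a
hypothesis; for $H_n$ and $G_N$ they are quoted there from \cite{LT}, and for two-step groups
they are verified in \cite{GL}. Belti\c t\u a, Belti\c t\u a and Ludwig \cite{BBL} treat all
simply connected nilpotent Lie groups, but their maps come from the completely positive
lifting theorem and do not give the explicit conditions. For $H_n$, with $\nu_\la$ built from
a Gaussian, the theorem is essentially the equivalence of Weyl and Berezin quantization
\cite[II.2]{La}, see also \cite{ENN}. Our main gain is therefore in the thread-like case.

Several ingredients are borrowed. The description of $\widehat{G_N}$ by polynomials is from
\cite{AKLSS}, and rescaling by the distance to the nearest root is from \cite{ALS}. The maps
$\nu$, the kernel formulas (\ref{kerpi}) and (\ref{kernu}), and the factorisation used in
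Lemma~\ref{growth} are from \cite{LT}. Young's inequality is applied to such kernels in
\cite{LR}. Lemma~\ref{layer} is a direct form of a standard fact on crossed products by free
proper actions (see \cite{Gr}). We prove what we need of all these. Apart from textbook
analysis, we quote only Kirillov's list of irreducible representations and, for the comparison
of definitions in Remark~\ref{dict}, Brown's theorem.

We write $ax$ for the scalar product of $a,x\in\R^n$, and $\K$ for the compact operators on
$L^2(\R^n)$. The Fourier transform is $\hat\xi(a)=\int\xi(s)e^{-2\pi ias}ds$; it identifies
$C^*(\R^{2n})$ with $C_0(\R^{2n})$. By $M_I$ we denote multiplication by the indicator function
of $I\subset\R^n$, and $U(t)\xi(s):=\xi(s+t)$. A Schwartz function $\eta$ on $\R^n$ with
$\|\eta\|_2=1$ is fixed throughout. Numbered references to \cite{LT} follow the arXiv version.

\bigskip
\noindent{\bf Keywords.} Group $C^*$-algebra, operator field, Heisenberg group, thread-like
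Lie group.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 22D25, 22E27, 46L05.

\section{The $C^*$-algebra of the Heisenberg group $H_n$}

\subsection{The unitary dual}\label{dual}

We present $H_n$ in a form which also covers $G_N$. Let $V$ be one of the following normed
finite-dimensional spaces of polynomial maps $\R^n\to\R^n$:
\begin{itemize}
\item[(H)] the maps $s\mapsto b-\la s$, where $b\in\R^n$, $\la\in\R$;
\item[(T)] the real polynomials of degree at most $N-2$, where $n=1$, $N\ge3$.
\end{itemize}
Everything up to and including Lemma~\ref{layer} is proved for both cases. The group $\R^n$
acts on $V$ by $(t\cdot p)(s):=p(s+t)$. Let $G:=\R^n\times V^*$, with the product
$$(x,u)(x',u')=\bigl(x+x',\ p\mapsto u(x'\cdot p)+u'(p)\bigr).$$
In case (H), write $u=(y,z)$ for the functional taking $b-\la s$ to $by+\la z$. The product
becomes $(x+x',y+y',z+z'-x'y)$, so $G=H_n$. The central coordinate used in \cite{LT} is
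$z+\frac12xy$.

Let $V_d$ be the subspace of elements of degree at most $d$, so that $V_0=\R^n$. For
$d\ge1$, let $S_d$ consist of the elements of degree exactly $d$ with no term of degree
$d-1$, and put $S:=\bigcup_dS_d$. If $p\in S_d$ has leading coefficient $\gamma$, the first two
coefficients of $t\cdot p$ are $\gamma$ and $d\gamma t$. Hence
\begin{equation}\label{diffeo}
\R^n\times S_d\to V_d\setminus V_{d-1},\quad (t,p)\mapsto t\cdot p,\quad
\text{is a diffeomorphism.}
\end{equation}
A non-constant $p\in V$ grows at least linearly. Since $(t\cdot p)(0)=p(t)$, it follows that
$t\cdot p\to\infty$ in $V$ as $t\to\infty$.

For $p\in V$ and $a,b\in\R^n$ we have a unitary representation of $G$ on $L^2(\R^n)$ and a
character,
$$\pi_p(x,u)\xi(s):=e^{-2\pi i\,u((s-x)\cdot p)}\xi(s-x),\qquad
\chi_{a,b}(x,u):=e^{-2\pi i(ax+u(b))},$$
and
\begin{equation}\label{cov}
\pi_{t\cdot p}=U(t)\,\pi_p\,U(-t).
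\end{equation}
By Kirillov's theory \cite[Chapter 2]{CG}, every irreducible unitary representation of $G$ is
equivalent to some $\pi_p$, $p\in S$, or to some $\chi_{a,b}$. We write
$\chi(c)(a,b):=\chi_{a,b}(c)$ for $c\in C^*(G)$. Thus $\chi$ is the quotient map of $C^*(G)$ onto
$C^*(G/[G,G])=C_0(\R^{2n})$.

A \emph{test function} is an element $f\in C_c^\infty(\R^n\times V)$. We identify it with the
Schwartz function on $G$ whose Fourier transform in the variable $u$ is $f$. Test functions
are dense in $L^1(G)$, hence in $C^*(G)$. We say that an operator $T$ has \emph{symbol} $K$ if
$T\xi(s)=\int K(s-t,t)\xi(t)\,dt$. Integrating first in $u$, we find that
\begin{equation}\label{kerpi}
\pi_p(f)\ \text{ has symbol }\ f(x,t\cdot p),\qquad
\chi(f)(a,b)=\int f(x,b)e^{-2\pi iax}dx.
\end{equation}
For non-constant $p$ this symbol is continuous and compactly supported, so
$\pi_p(C^*(G))\subset\K$.

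\begin{definition}
A \emph{field} is a bounded family $A$ of operators $A(p)\in\K$, $p\in S$, together with a
function $A(0)\in C_0(\R^{2n})$. The \emph{Fourier transform} of $c\in C^*(G)$ is the field
$F(c)(p):=\pi_p(c)$, $F(c)(0):=\chi(c)$.
\end{definition}

The fields form a $C^*$-algebra for the supremum norm. The $*$-homomorphism $F$ is injective,
because irreducible representations separate the points of $C^*(G)$.

\subsection{Behaviour along sequences}

\begin{definition}
For non-constant $h\in V$, real $r\ne0$ and $\va\in C_0(\R^{2n})$, put
$\eta_{a,b}(s):=e^{2\pi ias}\,\eta\bigl(r(h(s)-b)\bigr)$ and, as a weak integral,
$$\nu_{h,r}(\va):=|r|^n\int_{\R^{2n}}\va(a,b)\,\langle\,\cdot\,,\eta_{a,b}\rangle\,
\eta_{a,b}\,da\,db.$$
\end{definition}

\begin{lemma}\label{nu}
We have $\noop{\nu_{h,r}(\va)}\le\|\va\|_\infty$. If $f$ is a test function, then
$\nu_{h,r}(\chi(f))$ has symbol
\begin{equation}\label{kernu}
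\int_{\R^n}f\Bigl(x,h(t)-\frac vr\Bigr)\,\eta\bigl(v+r(h(t+x)-h(t))\bigr)\,
\overline{\eta(v)}\,dv.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in L^2(\R^n)$ let $\xi_b:=\xi\,\overline{\eta_{0,b}}$. Then
$\langle\xi,\eta_{a,b}\rangle=\widehat{\xi_b}(a)$, and integration in $b$ gives
$|r|^n\int\|\xi_b\|_2^2\,db=\|\xi\|_2^2$. By Plancherel and Cauchy--Schwarz, the integral
$$\langle\nu_{h,r}(\va)\xi,\zeta\rangle
=|r|^n\int\va(a,b)\,\widehat{\xi_b}(a)\,\overline{\widehat{\zeta_b}(a)}\,da\,db$$
converges absolutely and has modulus at most $\|\va\|_\infty\|\xi\|_2\|\zeta\|_2$. For
$\va=\chi(f)$ it equals $|r|^n\int\langle f(\cdot,b)*\xi_b,\zeta_b\rangle\,db$. So the symbol is
$|r|^n\int f(x,b)\,\eta_{0,b}(t+x)\,\overline{\eta_{0,b}(t)}\,db$, and we substitute
$v=r(h(t)-b)$.
\end{proof}

All the limit conditions, for both families of groups, come from the next proposition.

\begin{proposition}\label{limits}
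Let $c\in C^*(G)$, let $p_k\in V$, and let $I_k\subset\R^n$ be Borel sets.
\begin{enumerate}
\item[\rm(a)] If $\inf_{t\in I_k}\|t\cdot p_k\|\to\infty$, then
$\noop{\pi_{p_k}(c)M_{I_k}}\to0$.
\end{enumerate}
For {\rm(b)} and {\rm(c)}, let $\rho_k>0$ be such that the polynomials $P^k(y):=p_k(\rho_ky)$
converge to a non-constant $P\in V$, and suppose that along every subsequence
\begin{equation}\label{escape}
t_k\in I_k,\quad |t_k|/\rho_k\to\infty\qquad\Longrightarrow\qquad |p_k(t_k)|\to\infty.
\end{equation}
\begin{enumerate}
\item[\rm(b)] If $\rho_k=1$ for all $k$, then $\noop{(\pi_{p_k}(c)-\pi_P(c))M_{I_k}}\to0$.
\item[\rm(c)] If $|r_k|\to\infty$, $r_k/\rho_k\to0$ and $h_k(s):=P(s/\rho_k)$, then
$\noop{(\pi_{p_k}(c)-\nu_{h_k,r_k}(\chi(c)))M_{I_k}}\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators are linear in $c$ and have norm at most $2\|c\|$, so we may assume that $c$ is a
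test function $f$. In (a), the symbol of $\pi_{p_k}(f)M_{I_k}$ is then zero for large $k$.

Choose a compact set $\Omega\subset\R^n$ with $f(x,\cdot)=0$ for $x\notin\Omega$. If the symbol
$K$ of an operator $T$ vanishes for $x\notin\Omega$, Young's inequality gives
$$\noop{TM_{I_k}}\le{\rm vol}(\Omega)\sup\{|K(x,t)|:\ x\in\Omega,\ t\in I_k\}.$$
So if (b) or (c) fails, then along a subsequence there are $x_k\in\Omega$ and $t_k\in I_k$ at
which the two symbols differ by at least a fixed $\varepsilon>0$. We may assume that $x_k\to x$
and $y_k:=t_k/\rho_k\to y\in\R^n\cup\{\infty\}$. We obtain a contradiction by showing that the
two values have the same limit.

The first value is $f(x_k,t_k\cdot p_k)$. If $y=\infty$, it tends to $0$ by (\ref{escape}). If
$y$ is finite, the identity $(t_k\cdot p_k)(s)=P^k(y_k+s/\rho_k)$ shows that it tends to
$f(x,y\cdot P)$ in (b), and to $f(x,P(y))$ in (c), where $\rho_k\to\infty$.

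In (b) the second value is $f(x_k,y_k\cdot P)$, which has the same limit. In (c) it is
$$\int f\Bigl(x_k,P(y_k)-\frac v{r_k}\Bigr)\,\eta(v+\delta_k)\,\overline{\eta(v)}\,dv,\qquad
\delta_k:=r_k\bigl(P(y_k+x_k/\rho_k)-P(y_k)\bigr).$$
The integrand is dominated by $\|f\|_\infty\|\eta\|_\infty|\eta(v)|$. If $y=\infty$, it tends to
$0$ pointwise. If $y$ is finite, then $\delta_k=O(|r_k|/\rho_k)\to0$, and the integral tends to
$f(x,P(y))\|\eta\|_2^2=f(x,P(y))$.
\end{proof}

\subsection{A $C^*$-condition}

\begin{lemma}\label{layer}
For every $B\in C_0(S_d,\K)$ there is $c\in C^*(G)$ such that $F(c)$ equals $B$ on $S_d$ and
vanishes on $\{0\}\cup S_1\cup\dots\cup S_{d-1}$.
\end{lemma}

\begin{proof}
Restricting $F(c)$ to $\{0\}\cup S_1\cup\dots\cup S_d$ gives a $*$-homomorphism of
$C^*$-algebras, and its range is therefore closed. So it suffices to treat
$B(p)=\psi(p)\langle\,\cdot\,,\beta\rangle\alpha$ with $\psi\in C_c^\infty(S_d)$ and
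$\alpha,\beta\in C_c^\infty(\R^n)$, since these span a dense subspace. By (\ref{diffeo}),
$$f(x,t\cdot p):=\psi(p)\,\alpha(x+t)\,\overline{\beta(t)},\qquad x,t\in\R^n,\ p\in S_d,$$
defines a smooth function with compact support in $\R^n\times(V_d\setminus V_{d-1})$. Extend it
by zero to $\R^n\times V_d$, and then to a test function by means of a cut-off on a complement
of $V_d$. By (\ref{kerpi}), $c=f$ has the required properties.
\end{proof}

Now let $G=H_n$. Then $S=S_1$ consists of the maps $p_\la(s)=-\la s$, and we identify it with
$\R^*=\R\setminus\{0\}$. The representation $\pi_{p_\la}$ is the $\pi_\la$ of \cite{LT}. Put
$\nu_\la:=\nu_{p_\la,r}$ with $r=-|\la|^{1/2}/\la$. Thus
$\nu_\la(\va)=|\la|^{-n}\int\va(a,b)E_{a,b}\,da\,db$, where $E_{a,b}$ is the projection onto the
unit vector $|\la|^{n/4}e^{2\pi ias}\eta(|\la|^{1/2}(s+b/\la))$, as in
\cite[Definition 2.10]{LT}.

\begin{definition}
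Let $D_\nu(H_n)$ be the space of fields $A$ which are norm continuous on $\R^*$, tend to $0$ as
$|\la|\to\infty$, and satisfy $\lim_{\la\to0}\noop{A(\la)-\nu_\la(A(0))}=0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.16]{LT}}]\label{heis}
The Fourier transform is an isomorphism of $C^*(H_n)$ onto $D_\nu(H_n)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{limits} with $p_k=p_{\la_k}$ and $I_k=\R^n$. For $|\la_k|\to\infty$, part
(a) shows that $F(c)(\la_k)\to0$. For $\la_k\to\la\ne0$, part (b) gives continuity. For
$\la_k\to0$ with constant sign $\epsilon$, part (c) applies with $\rho_k=1/|\la_k|$,
$P(y)=-\epsilon y$ and $r_k=-\epsilon|\la_k|^{-1/2}$, and gives the condition at $0$. In the last
two cases (\ref{escape}) holds because $|p_k(t)|=|\la_k||t|$. Hence $F(c)\in D_\nu(H_n)$.

Conversely, let $A\in D_\nu(H_n)$ and choose $c$ with $\chi(c)=A(0)$. Then $A-F(c)$ vanishes at
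$0$ and its restriction to $\R^*$ lies in $C_0(\R^*,\K)$. By Lemma~\ref{layer} it is in the
range of $F$.
\end{proof}

\section{The $C^*$-algebra of the thread-like Lie groups $G_N$}

\subsection{The unitary dual of $G_N$}

The group $G_N$ is the simply connected Lie group whose Lie algebra has a basis
$X_1,\dots,X_N$ with non-zero brackets $[X_N,X_j]=X_{j-1}$, $2\le j\le N-1$. It is the group $G$
of case (T): take $\exp(xX_N)=(x,0)$, and let $X_{N-1-j}\in V^*$ be the functional
$p\mapsto(-1)^jp^{(j)}(0)$, $0\le j\le N-2$. In the notation of \cite{LT}, $p$ is the polynomial
$\hat\ell$ of a functional $\ell$, $\pi_p$ is $\pi_\ell$, and $S$ is $S_N^{gen}$. The coadjoint
orbit of $p\in S$ is $\{t\cdot p:t\in\R\}+\R X_N^*$.

\subsection{Sequences in $\widehat{G_N}$}

Let $(p_k)$ be a sequence in $S_d$, and list the complex roots of $p_k$, with multiplicities, as
$a_1^k,\dots,a_d^k$. We recall Hurwitz's theorem: if $Q_k\to Q$ in $V$ and $Q$ has no zero on
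the boundary of a disc in $\C$, then $Q_k$ and $Q$ have equally many zeros in the disc for large
$k$.

\begin{definition}
A \emph{window} for $(p_k)$ is a sequence of centres $t^k\in\R$ and scales $\rho^k>0$ such that
\begin{itemize}
\item[(W1)] either $\rho^k=1$ for all $k$ (a \emph{generic} window), or
$\rho^k=\min_j|a_j^k-t^k|\to\infty$ (a \emph{character} window);
\item[(W2)] the polynomials $P^k(y):=p_k(t^k+\rho^ky)$ converge to a non-constant $P$;
\item[(W3)] for each $j$, the root $z_j^k:=(a_j^k-t^k)/\rho^k$ of $P^k$ stays bounded or tends to
$\infty$.
\end{itemize}
Let $L$ be the set of $j$ for which $z_j^k$ stays bounded.
\end{definition}

By Hurwitz's theorem $\#L=\deg P\ge1$. When there are several windows, we write $t_i^k$,
$\rho_i^k$, $P_i^k$, $P_i$ and $L(i)$ for the objects attached to the $i$-th.

\begin{definition}\label{perfect}
Windows $(t_i^k,\rho_i^k)$, $i=1,\dots,m$, where $m\ge0$, are \emph{perfect data} for $(p_k)$ if
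\begin{itemize}
\item[(P1)] the sets $L(i)$ are pairwise disjoint;
\item[(P2)] whenever $t_k\in\R$ and $t_k\cdot p_k$ converges along a subsequence, there is an $i$
such that $t_k-t_i^k=O(\rho_i^k)$ along a further subsequence.
\end{itemize}
A positive sequence $s_k\to\infty$ is \emph{adapted} if $s_k\rho_i^k/|a_j^k-t_i^k|\to0$ for all
$i$ and all $j\notin L(i)$, and $s_k/\rho_i^k\to0$ for all character windows. We then put
$$I_i^k:=[-s_k\rho_i^k,s_k\rho_i^k],\qquad T_k:=\R\setminus\bigcup_{i=1}^m(t_i^k+I_i^k).$$
\end{definition}

Any positive sequence tending to infinity slowly enough is adapted. All these notions pass to
subsequences, with the same sets $L(i)$.

\begin{lemma}\label{share}
If $L(0)\cap L(1)\ne\emptyset$ for two windows, then $\rho_0^k=O(\rho_1^k)$ and
$t_0^k-t_1^k=O(\rho_1^k)$.
\end{lemma}

\begin{proof}
Let $j\in L(0)\cap L(1)$ and $z^k:=(a_j^k-t_0^k)/\rho_0^k$. Suppose that
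$\rho_1^k/\rho_0^k\to0$ along a subsequence. For fixed $y$ we have
$t_1^k+\rho_1^ky=a_j^k+O(\rho_1^k)$, so $P_1^k(y)=P_0^k(z^k+o(1))$. This tends to $0$, because
$P_0^k(z^k)=0$, the $z^k$ are bounded and the $P_0^k$ converge. Then $P_1=0$, contrary to (W2).
Hence $\rho_0^k=O(\rho_1^k)$, and both centres lie within $O(\rho_1^k)$ of $a_j^k$.
\end{proof}

\begin{proposition}\label{exist}
Every sequence in $S_d$ has a subsequence with perfect data.
\end{proposition}

\begin{proof}
Consider all families of windows satisfying (P1), for all subsequences, including the empty
family. As the sets $L(i)$ are non-empty, such a family has at most $d$ members. Choose one with
the largest number $m$ of members, and pass to its subsequence.

To prove (P2), let $t_k\cdot p_k\to q$ along a subsequence. It is enough to find, for a further
subsequence, some window $(t_0^k,\rho_0^k)$ with $t_k-t_0^k=O(\rho_0^k)$. Indeed, by maximality
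$L(0)$ then meets some $L(i)$, $1\le i\le m$, and Lemma~\ref{share} gives
$t_k-t_i^k=O(\rho_i^k)$. Condition (W3) can always be arranged by extraction, so only (W1) and
(W2) matter.

If $q$ is not constant, take $(t_k,1)$. If $q$ is constant, let $w_k$ be, for large $k$, the
least positive number with $|p_k(t_k+w_k)|=|q|+1$, and put $t_0^k:=t_k+w_k$. Since
$t_k\cdot p_k\to q$ locally uniformly, $w_k\to\infty$. The polynomials $Q_k(y):=p_k(t_0^k+w_ky)$
are bounded by $|q|+1$ on $[-1,0]$, so a subsequence converges to some $Q$. We have
$|Q(-1)|=|q|$ and $|Q(0)|=|q|+1$. Thus $Q$ is not constant, and the least modulus $\delta$ of its
roots is positive. Put $\rho_0^k:=\min_j|a_j^k-t_0^k|$. By Hurwitz's theorem
$\rho_0^k/w_k\to\delta$. Therefore $\rho_0^k\to\infty$, $p_k(t_0^k+\rho_0^ky)\to Q(\delta y)$ and
$|t_k-t_0^k|=w_k=O(\rho_0^k)$.
\end{proof}

\begin{lemma}\label{growth}
Let $(p_k)$ have perfect data and let $(s_k)$ be adapted.
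\begin{enumerate}
\item[\rm(a)] $\inf_{t\in T_k}\|t\cdot p_k\|\to\infty$.
\item[\rm(b)] If $|y_k|\le s_k$ and $|y_k|\to\infty$, then $|P_i^k(y_k)|\to\infty$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $t_k\cdot p_k$ converges along a subsequence for some $t_k\in T_k$. This
contradicts (P2), since $|t_k-t_i^k|>s_k\rho_i^k$ for all $i$. For (b), fix $y$ with
$P_i(y)\ne0$ and write, in terms of the roots $z_j^k$ of $P_i^k$,
$$P_i^k(y_k)=P_i^k(y)\prod_{j=1}^d\frac{y_k-z_j^k}{y-z_j^k}.$$
The factors with $j\notin L(i)$ tend to $1$, since $s_k/|z_j^k|\to0$. Those with $j\in L(i)$ tend
to $\infty$, and there is at least one of them.
\end{proof}

\begin{remark}\label{dict}
In \cite[Proposition 3.1]{LT} perfect data are specified by a longer list (1)--(5). We compare
the two notions, in order to see that Theorem~\ref{main} is the theorem of \cite{LT}. We read the
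list as it is used there: (4) holds up to subsequences, $q_i(s)$ in (4b) stands for $p^i(s)$, and
$a_j^k-t_i^k$ is bounded for $i\in D$, $j\notin J(i)$.

Data in that sense are perfect in ours. The indices $i\in D$ give generic windows, with
$P_i=q_i$ and $L(i)$ the complement of $J(i)$. The indices $i\in C$ give character windows, with
$P_i=p^i$. Item (4) gives (P2). Condition (P1) follows from (2) for two generic windows, from
(3e) for two character windows, and from Lemma~\ref{share} for one of each kind. The adapted
sequences are the same.

Conversely, take data as in Definition~\ref{perfect}. For $m=0$, (P2) says exactly that the
orbits go to infinity, a case listed separately in \cite{LT}. For $m\ge1$ the whole list holds
along a subsequence. Indeed, (1), (3a), (3d) and (3e) follow from (W1), (W2), (P1) and
$\#L(i)=\deg P_i$; (3b) and (3c) hold after extraction; and (5) is Lemma~\ref{growth}(a). If (2)
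failed, $t_i^k-t_{i'}^k$ would be bounded along a subsequence on which, say,
$\rho_{i'}^k\le\rho_i^k$, and then $L(i')\subset L(i)$, contrary to (P1). If $t_k\cdot p_k$
converges along a subsequence, (P2) lets us assume $t_k=t_i^k+\rho_i^ky_k$ with $y_k\to y$. The
limit is then $y\cdot P_i$ for a generic window and the constant $P_i(y)$ for a character window.
In the latter case $|t_k-a_j^k|/|t_i^k-a_j^k|\le1+|y_k|$. This gives (4). Finally, each of these
limits is attained along the whole sequence, by taking $y_k=y$. So the coadjoint orbits converge
properly, that is, they converge and all their cluster points are limits. The same holds for
$(\pi_{p_k})$, since the Kirillov bijection is a homeomorphism \cite{Br}.
\end{remark}

\subsection{A $C^*$-condition}

The limit $P_i$ of a generic window need not lie in $S$. Using (\ref{diffeo}), we therefore
extend every field to all non-constant polynomials by $A(t\cdot p):=U(t)A(p)U(-t)$, $p\in S$. By
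(\ref{cov}), $F(c)(q)=\pi_q(c)$ for every non-constant $q$.

\begin{definition}\label{conditions}
A field $A$ is \emph{admissible} if the following hold for every $d$, every sequence $(p_k)$ in
$S_d$ with perfect data, and every adapted sequence $(s_k)$.
\begin{itemize}
\item The \emph{generic condition}: for each generic window,
$$\noop{\bigl(U(t_i^k)A(p_k)U(-t_i^k)-A(P_i)\bigr)M_{I_i^k}}\to0.$$
\item The \emph{character condition}: for each character window, with
$h_i^k(s):=P_i(s/\rho_i^k)$,
$$\noop{\bigl(U(t_i^k)A(p_k)U(-t_i^k)-\nu_{h_i^k,s_k}(A(0))\bigr)M_{I_i^k}}\to0.$$
\item The \emph{infinity condition}: $\noop{A(p_k)M_{T_k}}\to0$.
\end{itemize}
Let $D_N^*$ be the space of fields $A$ such that $A$ and $A^*$ are admissible.
\end{definition}

This is the space of \cite[Definitions 3.12 and 3.13]{LT}. The substitution $b\mapsto-b$ turns
$\nu_{h_i^k,s_k}(\va)$ into the operator called $\nu(\va)(i,k)$ there. For $m=0$ we have
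$T_k=\R$, so the infinity condition includes the requirement that $A(p_k)\to0$ when the orbits go
to infinity. The extraction in Remark~\ref{dict} makes no difference, because a sequence tends to
$0$ as soon as each of its subsequences has a subsequence which does.

\begin{theorem}[{cf.\ \cite[Theorem 3.16]{LT}}]\label{main}
Let $N\ge3$. A field is admissible if and only if it is the Fourier transform of an element of
$C^*(G_N)$. Consequently $D_N^*$ is a $C^*$-algebra, and $F$ is an isomorphism of $C^*(G_N)$ onto
$D_N^*$.
\end{theorem}

\begin{proof}
Let $c\in C^*(G_N)$. The infinity condition for $F(c)$ follows from Lemma~\ref{growth}(a) and
Proposition~\ref{limits}(a). For the $i$-th window, apply Proposition~\ref{limits} to the
polynomials $t_i^k\cdot p_k$, with $\rho_k=\rho_i^k$, $I_k=I_i^k$ and $r_k=s_k$. Hypothesis
(\ref{escape}) is Lemma~\ref{growth}(b). In view of (\ref{cov}), parts (b) and (c) of the
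proposition are the generic and the character condition. So $F(c)$ is admissible.

Conversely, let $A$ be admissible. The admissible fields form a vector space, so we are free to
subtract Fourier transforms from $A$. Since $\chi$ is onto, we may assume that $A(0)=0$. Suppose
that $A$ vanishes on $\{0\}\cup S_1\cup\dots\cup S_{d-1}$, where $1\le d\le N-2$. We claim that
$A|_{S_d}\in C_0(S_d,\K)$.

To prove continuity, let $p_k\to p$ in $S_d$. The single generic window with centre $0$ gives
perfect data: any cluster point of $t_k\cdot p_k$ has degree $d$, so (P2) follows from
(\ref{diffeo}). For an adapted $(s_k)$,
$$A(p_k)-A(p)=(A(p_k)-A(p))M_{[-s_k,s_k]}+A(p_k)M_{T_k}-A(p)M_{T_k}.$$
The first two terms tend to $0$ in norm by the generic and infinity conditions. So does the third,
because $A(p)$ is compact and the projections $M_{T_k}$ tend to $0$ strongly.

To prove vanishing at infinity, let $(p_k)$ leave every compact subset of $S_d$. It suffices to
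show that $A(p_k)\to0$ along a subsequence, so by Proposition~\ref{exist} we may take perfect data
and an adapted sequence. For a generic window, $P_i=\lim t_i^k\cdot p_k$ has degree less than $d$,
since otherwise $(p_k)$ would converge in $S_d$ by (\ref{diffeo}). Hence $A(P_i)=0$. As also
$A(0)=0$, the three conditions give
$$\noop{A(p_k)}\le\noop{A(p_k)M_{T_k}}
+\sum_{i=1}^m\noop{U(t_i^k)A(p_k)U(-t_i^k)M_{I_i^k}}\to0.$$

This proves the claim. By Lemma~\ref{layer}, subtracting one more Fourier transform makes $A$
vanish on $S_d$ as well. After the step $d=N-2$ we are left with $A=0$, so the original field lies
in the range of $F$.

Since $F(c)^*=F(c^*)$, the adjoint of an admissible field is admissible. Thus
$D_N^*=F(C^*(G_N))$, and we saw in Section~\ref{dual} that $F$ is an injective $*$-homomorphism.
\end{proof}

\begin{thebibliography}{AKLSS}

\bibitem[AKLSS]{AKLSS} Archbold, R. J.; Kaniuth, E.; Ludwig, J.; Schlichting, G.;
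Somerset, D. W. B. Strength of convergence in duals of $C^*$-algebras and nilpotent Lie groups.
Adv. Math. \textbf{158} (2001), 26--65.

\bibitem[ALS]{ALS} Archbold, R. J.; Ludwig, J.; Schlichting, G. Limit sets and strengths of
convergence for sequences in the duals of thread-like Lie groups. Math. Z. \textbf{255} (2007),
245--282.

\bibitem[BBL]{BBL} Belti\c t\u a, I.; Belti\c t\u a, D.; Ludwig, J. Fourier transforms of
$C^*$-algebras of nilpotent Lie groups. Int. Math. Res. Not. (2017), 677--714; arXiv:1411.3254.

\bibitem[Br]{Br} Brown, I. D. Dual topology of a nilpotent Lie group. Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{6} (1973), 407--411.

\bibitem[CG]{CG} Corwin, L. J.; Greenleaf, F. P. Representations of nilpotent Lie groups and
their applications. Part I. Cambridge University Press, Cambridge, 1990.

\bibitem[ENN]{ENN} Elliott, G. A.; Natsume, T.; Nest, R. The Heisenberg group and $K$-theory.
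$K$-Theory \textbf{7} (1993), 409--428.

\bibitem[Gr]{Gr} Green, P. $C^*$-algebras of transformation groups with smooth orbit space.
Pacific J. Math. \textbf{72} (1977), 71--97.

\bibitem[GL]{GL} G\"unther, J.-K.; Ludwig, J. The $C^*$-algebras of connected real two-step
nilpotent Lie groups. Rev. Mat. Complut. \textbf{29} (2016), 13--57; arXiv:1409.5635.

\bibitem[La]{La} Landsman, N. P. Mathematical topics between classical and quantum mechanics.
Springer, New York, 1998.

\bibitem[L]{L} Ludwig, J. On the behaviour of sequences in the dual of a nilpotent Lie group.
Math. Ann. \textbf{287} (1990), 239--257.

\bibitem[LR]{LR} Ludwig, J.; Regeiba, H. $C^*$-algebras with norm controlled dual limits and
nilpotent Lie groups. J. Lie Theory \textbf{25} (2015), 613--655; arXiv:1309.6941.

\bibitem[LT]{LT} Ludwig, J.; Turowska, L. The $C^*$-algebras of the Heisenberg group and of
thread-like Lie groups. Math. Z. \textbf{268} (2011), 897--930; arXiv:0904.3400.

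\end{thebibliography}
\end{document}
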